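\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dsl}{\slashed{\partial}}
\newcommand{\Dsl}{\slashed{D}}

\begin{document}

\title{\textbf{Soft BRST breaking and the loss of positivity of gauge
invariant correlation functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The soft breakings of the $BRST$ symmetry obtained by coupling doublets
linearly to gluons and quarks are classified according to their effect on
gauge invariant operators. The physical parameters are exactly those of the
two mass functions. Unless these reduce to a constant quark mass, some local
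gauge invariant operator has a negative two-point function at short
distance, at order $g^2$ or lower. For the refined Gribov--Zwanziger action
with complex poles, a smaller set of observables does not help: at lowest
order, an operator whose Schwinger functions are all reflection positive has
a vanishing connected two-point function. This holds even though a gauge
invariant operator with a positive K\"all\'en--Lehmann representation
exists.
\end{abstract}

\section{Introduction}

Baulieu and Sorella \cite{BS} proposed to describe infrared effects in gauge
theories by coupling $BRST$ doublets linearly to the original fields. The
symmetry is then softly broken and the propagators acquire rational mass
functions, while the observables remain the gauge invariant polynomials.
They argued algebraically that the soft parameters are physical. They also
recovered the refined Gribov--Zwanziger (RGZ) action \cite{Gr,Zw,RGZ} and
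built a quark model, whose renormalizability was proved in \cite{ren}.
Unitarity is given up for quarks and gluons, the physical states being
sought among the colourless composites. In this letter we ask whether the
observables do have positive correlation functions.

Several partial answers are known. Reflection positivity of an elementary
field with a rational propagator is understood \cite{Ar,HS}, and complex
singularities always violate it \cite{HK}. With the Gribov propagator,
$\langle F^2F^2\rangle$ has unphysical cuts \cite{Zw}. On the other hand,
products of two fields of conjugate masses, the $i$-particles, have positive
spectral representations \cite{ip,So,Cap}. Two-point functions of this kind
are the present evidence for a physical sector in theories with complex
poles \cite{AKPS,AL}. A quasiparticle interpretation of the RGZ action with
real poles has been proposed in \cite{GCM}. For a constant gluon mass,
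$BRST$ invariant states of negative norm were built from the ghosts and the
Lagrange multiplier in \cite{Oj,dB}; see \cite{win} for a discussion of
their relevance to a confining theory. None of these works treats a general
soft breaking, and the positivity tests just quoted stop at two points.

We first sharpen the general statement of \cite{BS}. A soft parameter is
physical if and only if it changes a mass function, and every mass function
other than a constant quark mass destroys the positivity of the observables.
This includes the propagators which are themselves positive. The offending
operator is given explicitly, and it is its leading short distance
singularity which has the wrong sign.

Secondly, we examine whether one can keep only some of the observables. For
the RGZ action with complex poles we show that the $i$-particle correlator
of \cite{ip} is that of a gauge invariant polynomial. We then prove that
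the higher Schwinger functions violate positivity, for this operator and for
every other one with a nontrivial free limit.

All statements concern the expansion in the coupling $g$ at fixed tree level
propagators. Sect.~2 contains the set-up and the results. The RGZ action is
treated in Sect.~3, positive gluon propagators in Sect.~4, and the quark mass
function in Sect.~5.

\section{Soft breaking and the observables}

Consider Euclidean $SU(N)$ gauge theory in four dimensions,
\begin{equation}
S_{\rm inv}=\int d^4x\Big(\tfrac14F\cdot F+\bar\psi\Dsl\psi
+ib^a\partial_\mu A^a_\mu+\bar c^a\partial_\mu(D_\mu c)^a\Big).
\end{equation}
A dot contracts all free indices, and $(X\times Y)^a=f^{abc}X^bY^c$. We have
$D_\mu=\partial_\mu+gA_\mu\times{}$ on adjoint fields and
$D_\mu=\partial_\mu+gA_\mu^aT^a$ on the quark. As in \cite{BS}, we add
finitely many doublets with a quadratic $BRST$ exact action, together with
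soft terms quadratic in the fields. Euclidean invariance, including
reflections, global colour, ghost number and quark number are preserved.
Integrating out the doublets gives an action $S$ with the usual vertices and
with the propagators
\begin{equation}
\langle A_\mu A_\nu\rangle=\cD(p^2)P^T_{\mu\nu}+\cL(p^2)\frac{p_\mu p_\nu}{p^2},
\qquad \langle\bar c\,c\rangle=\cG(p^2),\qquad
\langle\psi\bar\psi\rangle=\cS(i\slashed p),
\end{equation}
where $P^T$ is the transverse projector and
\begin{equation}
\cD(t)=\frac1{t+\cM^2(t)},\qquad \cS(z)=\frac1{z+\Sigma(z)} .
\end{equation}
We assume only the following properties:
\begin{itemize}
\item $\cD,\cL,\cG,\cS$ are rational with real coefficients. They are regular
for real $p\neq0$ and have at most simple poles at $t=0$ or $z=0$.
\item At infinity, $\cM^2$, $\Sigma$ and $t\cL(t)$ are bounded and
$t\cG(t)\to1$.
\end{itemize}
Thus any linear covariant gauge is allowed, and so is a modified ghost
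propagator. In the models of \cite{BS}, $\cL=0$ and $\cG=1/t$.

An observable is a local gauge invariant polynomial in $F,\psi,\bar\psi$ and
their covariant derivatives. The antilinear Osterwalder--Schrader reflection
$\Theta$ maps $O(\mathbf x,x_4)$ to $O^\dagger(\mathbf x,-x_4)$. Positivity
\cite{OS} requires $\langle\Theta\Psi\;\Psi\rangle\geq0$ for every polynomial
$\Psi$ in observables located at distinct points with $x_4>0$. For a scalar
it implies $\langle O^\dagger(x)O(0)\rangle\geq0$. Here and below two-point
functions are connected, and $r=|x|>0$. We shall establish three results.

\medskip\noindent
\textbf{(A)} \emph{The correlation functions of the observables determine
$\cM^2$ and $\Sigma$. For $\cL=0$, $\cG=1/t$, they depend on the soft
parameters only through these two functions.}

\medskip\noindent
\textbf{(B)} \emph{If $\cM^2\not\equiv0$, or if $\Sigma$ is not constant,
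there is a scalar observable $O$ and an integer $k\in\{0,1,2\}$ such that}
\begin{equation}
\langle O^\dagger(x)O(0)\rangle=g^kW(r)+O(g^{k+1}),\qquad
W(r)\sim-\frac{C}{r^{\nu}}\quad(r\to0),\qquad C,\nu>0. \label{main}
\end{equation}
\emph{The same holds, with $k=0$, for the RGZ action with real or complex
poles.}

\medskip\noindent
\textbf{(C)} \emph{Consider the RGZ action without quarks and with complex
poles, at order $g^0$. Let $O$ be an observable of any spin and dimension.
If the Schwinger functions of $O$ and $O^\dagger$ are reflection positive,
then $\langle O^\dagger(x)O(0)\rangle=0$.}

\medskip
In particular, no reflection positive theory can have the series
(\ref{main}) as its asymptotic expansion for $g\to0^+$.

Let us collect the tools needed. Put $\ell=-\partial^2$,
$(dX)_{\mu\nu}=\partial_\mu X_\nu-\partial_\nu X_\mu$ and $f=dA$. Let
$\Delta_m(x)$ be the scalar propagator of mass $m$, and
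$\Delta=1/(4\pi^2r^2)$. For a rational function $\phi(t)$, let $[\phi]$ be
the coefficient of $1/t$ at infinity, which is also the sum of its residues.
If its poles are restricted as above, partial fractions and the expansion of
$\Delta_m$ give for its Fourier transform
\begin{equation}
\tilde\phi(x)=[\phi]\,\Delta(x)+O(\log r), \label{short}
\end{equation}
and the $j$-th derivatives of the remainder are $O(r^{-j})$. The propagator
of $f$ is $\T[\tilde\cD]$, where
\begin{equation}
\T[h]_{\mu\nu\rho\sigma}=-\big(\delta_{\nu\sigma}\partial_\mu\partial_\rho
-\delta_{\mu\sigma}\partial_\nu\partial_\rho
-\delta_{\nu\rho}\partial_\mu\partial_\sigma
+\delta_{\mu\rho}\partial_\nu\partial_\sigma\big)h .
\end{equation}
For radial $h$ and $x$ along the fourth axis, the independent components are
$\T_{4i4i}=-h''-h'/r$ and $\T_{ijij}=-2h'/r$. Each occurs twelve times in a
full contraction. It follows that
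\begin{equation}
K_{\mu\nu\rho\sigma}\equiv
\partial_\mu\partial_\rho\Delta\,\partial_\nu\partial_\sigma\Delta
-\partial_\mu\partial_\sigma\Delta\,\partial_\nu\partial_\rho\Delta
=\frac{\T[r^{-6}]_{\mu\nu\rho\sigma}}{48\pi^4},
\end{equation}
and that $H\equiv\T[\Delta]$ obeys
$H\cdot\T[r^{-j}]=12j(j+2)/(\pi^2r^{j+6})$. Since
$\ell\,r^{-j}=-j(j-2)r^{-j-2}$,
\begin{equation}
H\cdot H=\frac{24}{\pi^4r^8},\qquad
H\cdot\ell^jK=\frac{(-1)^jC_j}{r^{12+2j}},\quad C_j>0. \label{HK}
\end{equation}

We can now prove (A). For a real polynomial $u$, set
$O_u=F\cdot u(-D^2)F$. As $[\cD]=1$, the two Wick contractions give, at
order $g^0$,
\begin{equation}
\langle O_u(x)O_v(0)\rangle=\frac{24(N^2-1)}{\pi^4r^8}
\Big([uv\cD]+[u\cD][v\cD]\Big)+o(r^{-8}). \label{uv}
\end{equation}
The choice $u=1$, $v=t^j$ yields every coefficient of the expansion of $\cD$
at infinity. In the same way
$\langle\bar\psi\Dsl^j\psi(x)\,\bar\psi\psi(0)\rangle
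=N[z^j\cS]/(\pi^4r^6)+o(r^{-6})$ determines $\cS$. Conversely, for $\cL=0$
and $\cG=1/t$ the Feynman rules contain the soft parameters only through
$\cD$ and $\cS$. This proves (A).

The criterion of \cite{BS}, namely that the derivative of the local action
with respect to a parameter is not $BRST$ exact, is therefore not
sufficient. In the quark model of \cite{BS},
\begin{equation}
\Sigma(z)=\frac{2M_1^2M_2}{m^2-z^2}. \label{quark}
\end{equation}
At $M_2=0$ the parameter $M_1^2$ meets that criterion, but no observable
depends on it.

\section{The case of the Gribov--Zwanziger action}

We call $\cD$ positive if
\begin{equation}
\cD(t)=\sum_{i=1}^n\frac{Z_i}{t+m_i^2},\qquad Z_i>0,\qquad
0\leq m_1<\dots<m_n . \label{pos}
\end{equation}
If $\cD$ is not positive, there is a real polynomial $u$ with $[u^2\cD]<0$.
This is the classical interpolation argument, used for elementary fields in
\cite{Ar}. Choose a pole $t_0$ which violates (\ref{pos}), and let $u$ vanish
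to high order at all poles other than $t_0,\bar t_0$. There are three cases.
\begin{itemize}
\item If $t_0$ is real and simple, its residue is negative. Take $u(t_0)=1$.
\item If $t_0$ is real and of order $j\geq2$, take $u=1+s(t-t_0)^{j-1}$
modulo $(t-t_0)^j$. The residue of $u^2\cD$ is a nonconstant affine function
of $s$, and can be made negative.
\item If $t_0$ is not real, the residue is a nonzero complex quadratic form
in the Taylor coefficients of $u$ at $t_0$. Make it equal to $-1$, and take
the conjugate coefficients at $\bar t_0$.
\end{itemize}
Replacing $u$ by $u-[u\cD]$ sets $[u\cD]$ to zero and does not increase
$[u^2\cD]$. Equation (\ref{uv}) then gives (\ref{main}) with $k=0$.

No vertex was used. The argument therefore applies also to the RGZ action,
whose doublets interact with $A_\mu$, and to its exactly $BRST$ invariant
version \cite{Ah}. Here
\begin{equation}
\cM^2(t)=m^2+\frac{\lambda^4}{t+\mu^2},\qquad \lambda^4=2g^2N\gamma^4>0,
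\end{equation}
with $\lambda$ held fixed; the action of \cite{BS} has $m=0$. For $u=t+m^2$
one has $u\cD=1-\lambda^4/t^2+O(t^{-3})$, so that $[u\cD]=0$ and
$[u^2\cD]=-\lambda^4$. Hence, wherever the poles lie,
\begin{equation}
O=F\cdot(-D^2+m^2)F,\qquad
\langle O(x)O(0)\rangle\sim-\frac{24(N^2-1)\lambda^4}{\pi^4r^8}.
\end{equation}

One might try to discard such operators and keep better ones. Suppose that
the poles are complex,
\begin{equation}
\cD=\frac{Z}{t+M^2}+\frac{\bar Z}{t+\bar M^2},\qquad
\operatorname{Re}M>0,\quad\operatorname{Im}M\neq0 .
\end{equation}
At order $g^0$ we may write $f=f^++f^-$, with independent Gaussian fields of
propagators $Z\T[\Delta_M]$ and $\bar Z\T[\Delta_{\bar M}]$. These are the
$i$-particle field strengths. In \cite{ip} they are formed with the
auxiliary fields. However, at separated points
$(\ell+\bar M^2)f=(\bar M^2-M^2)f^+$, so the observable
\begin{equation}
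O_*=\big((-D^2+\bar M^2)F\big)\cdot\big((-D^2+M^2)F\big)
\end{equation}
reduces to $|M^2-\bar M^2|^2f^+\cdot f^-$. Its two-point function is a
positive multiple of $G=\T[\Delta_M]\cdot\T[\Delta_{\bar M}]$. On plane waves
of momenta $p,p'$ this contraction gives $8(p\cdot p')^2+4p^2p'^2$. Thus,
with $\omega=(\mathbf k^2+M^2)^{1/2}$ and $x_4>0$,
\begin{equation}
\int d^3x\,G(x)=\int\frac{d^3k}{(2\pi)^3}\,
\frac{2(|\omega|^2+\mathbf k^2)^2+|M|^4}{|\omega|^2}\,
e^{-2x_4\operatorname{Re}\omega}.
\end{equation}
An exponentially decaying radial function is fixed by these integrals, and
$e^{-Ex_4}=2E\int d^3x\,\Delta_E$. So $G$ is a positive superposition of the
$\Delta_E$ with $E\geq2\operatorname{Re}M$. The spectral representation found
in \cite{ip} is thereby realized by a gauge invariant polynomial.

Statement (C) says that such a representation never extends to the higher
Schwinger functions. To prove it, we show first that positivity forces
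certain graphs to vanish one by one. We then recover the two-point function
from these graphs.

At order $g^0$, $O$ and $O^\dagger$ are Wick polynomials in $f^\pm$ and their
derivatives. A Schwinger function is a finite sum $\sum_\Gamma W_\Gamma$. The
graph $\Gamma$ specifies, for each pair of points, the numbers $k_{ij}$ of
$f^+$ lines and $l_{ij}$ of $f^-$ lines, and $W_\Gamma$ is the sum of all
contractions with these numbers. For a subset $I$ of the points, define
\begin{equation}
\mu_{ij}=k_{ij}M+l_{ij}\bar M,\qquad
\mu(I)=\sum_{i\in I,\,j\notin I}\mu_{ij}.
\end{equation}
The cut masses $\mu(I)$ determine $\Gamma$, because $M,\bar M$ are linearly
independent over $\mathbb R$ and
\begin{equation}
2\mu_{ij}=\mu(\{i\})+\mu(\{j\})-\mu(\{i,j\}). \label{cuts}
\end{equation}

Take a configuration in which the points of $I$ are later than all the
others, and delay them by a further time $\tau$. For $x_4>0$,
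\begin{equation}
\Delta_M(x)=\frac1{4\pi^2}\int_0^\infty dv\,e^{-(M+v)x_4}\,
\frac{\sin\big(|\mathbf x|\sqrt{v(2M+v)}\big)}{|\mathbf x|}.
\end{equation}
This is the usual energy representation for real $M$, and both sides are
analytic for $\operatorname{Re}M>0$. Hence each line crossing the cut,
derivatives included, is $e^{-M\tau}$ or $e^{-\bar M\tau}$ times the Laplace
transform of $v^{1/2}h(v)$, with $h$ analytic on $[0,\infty)$ and
polynomially bounded. By convolution, a sum of graphs with a common cut mass
$\mu(I)=kM+l\bar M\neq0$ has the form
\begin{equation}
e^{-\mu(I)\tau}\int_0^\infty dv\,e^{-\tau v}\,v^{3(k+l)/2-1}h(v),
\end{equation}
with $h$ of the same kind. For $\mu(I)=0$ the sum is constant. By Watson's
lemma, such a partial sum either vanishes for all $\tau$, or behaves as
$c\,\tau^{-\alpha}e^{-\mu(I)\tau}$ with $c\neq0$ along every ray
$|\arg\tau|<\pi/2$. Along a generic ray, different cut masses give different
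exponential rates and cannot cancel. We draw two conclusions.
\begin{itemize}
\item[(i)] If a sum of graphs vanishes identically, so does each partial sum
with fixed $\mu(I)$.
\item[(ii)] If a sum of graphs is bounded for $\operatorname{Re}\tau>0$, each
partial sum with nonreal $\mu(I)$ vanishes. In fact, it would otherwise grow
exponentially along an open set of rays.
\end{itemize}
Both are obtained on an open set of configurations. They extend by real
analyticity to the connected set of all noncoincident ones.

If reflection positivity holds, time translations define a semigroup
$e^{-\tau\mathcal H}$ with $\mathcal H\geq0$ \cite{OS}. The Schwinger function
is one of its matrix elements, so it is bounded for
$\operatorname{Re}\tau>0$. Let $\Gamma$ have $k_{ij}\neq l_{ij}$ for some
pair. By (\ref{cuts}), one of its cut masses is not real. Applying (ii) to
that cut, and then (i) to all the other cuts in turn, isolates $\Gamma$.
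Therefore
\begin{equation}
W_\Gamma\equiv0\qquad\text{whenever } k_{ij}\neq l_{ij}
\text{ for some pair } i,j. \label{unbal}
\end{equation}

Let $W_{kl}(x)$ be the graph of $\langle O^\dagger(x)O(0)\rangle$ with $k$
lines $f^+$ and $l$ lines $f^-$. By (\ref{unbal}), $W_{0l}=0$ for $l\geq1$.
Now take $k\geq1$. Denote by $\xi_\alpha$ the finitely many components and
derivatives of $f^+$ which occur in $O$ and $O^\dagger$. Let
$C_{\alpha\beta}(x)$ be the graph with $k-1$ lines $f^+$ and $l$ lines $f^-$
between $\partial O^\dagger/\partial\xi_\alpha$ at $x$ and
$\partial O/\partial\xi_\beta$ at $0$. Define the finite matrix
\begin{equation}
\rho_{\alpha\gamma}=\sum_\beta C_{\alpha\beta}(x)\,
\langle\xi_\beta(0)\xi_\gamma(x)\rangle .
\end{equation}
Its trace counts each contraction once for each $f^+$ line, so
$\tr\rho=kW_{kl}(x)$.

Consider $2s$ points, $s\geq2$, with $O^\dagger$ at the odd ones and $O$ at
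the even ones. Join $2j-1$ to $2j$ by $k-1$ lines $f^+$ and $l$ lines $f^-$.
Join $2j$ to $2j+1$, cyclically, by a single $f^+$ line. Because of these
single lines, the ring vanishes by (\ref{unbal}). No line joins two odd or
two even points, so we may move all odd points to $x$ and all even points to
$0$. The ring then equals $\tr\rho^s$. Thus $\tr\rho^s=0$ for every $s\geq2$.
It follows that $\rho$ is nilpotent, and so $W_{kl}=\tr\rho/k=0$. This proves
(C).

The proof applies to any Wick polynomial in a pair of free fields with
conjugate masses. It covers $O_*$, all polynomials in the $i$-particle field
strengths, and the free limit of the operator $\varphi_1\varphi_2$ of
\cite{AKPS}.

\section{The case of a positive gluon propagator}

We continue the proof of (B), assuming (\ref{pos}) and $\cM^2\not\equiv0$.
The free field $f$ is now positive, and the vertices are needed. Write
$\cD=Q/P$ in lowest terms, with $P,Q$ monic of degrees $n$ and $n-1$. Then
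\begin{equation}
R\equiv P-tQ=\cM^2Q=a\,t^{n-1}+\dots,\qquad
\sum_iZ_i=1,\qquad a=\sum_iZ_im_i^2 . \label{sums}
\end{equation}
Let $E_\mu=-D_\nu F_{\nu\mu}$, with linear part $E^{(1)}$, and let
$j_\mu^a=\bar\psi\gamma_\mu T^a\psi$. The combination
\begin{equation}
Q(\ell)\,d\frac{\delta S}{\delta A}
=Q(\ell)\,d\big(E+g\,\partial\bar c\times c+gj\big)+R(\ell)f \label{eom}
\end{equation}
is local. In dimensional regularization, its product with any local field has
vanishing correlations with operators at other points. We write $\simeq$ for
equality up to such terms. The linear part of (\ref{eom}) is $P(\ell)f$.
Subtracting (\ref{eom}) from $P(-D^2)F$ thus gives
\begin{equation}
Y\equiv F\cdot P(-D^2)F\simeq g\,f\cdot
\Big(\beta(A,A)-Q(\ell)\,d(\partial\bar c\times c+j)\Big)+O(g^2). \label{Y}
\end{equation}
Here $\beta$ is a symmetric bilinear differential operator, $g\beta(A,A)$
being the quadratic part of $P(-D^2)F-Q(\ell)dE$.

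We need $\beta$ only when one argument is a gradient. Let
$V=V_1(A)+gV_2(A,A)+\dots$ be a covariant adjoint field. Under
$\delta A=D\chi$ it varies by $gV\times\chi$, whence
$2V_2(A,\partial\chi)=V_1(A)\times\chi-V_1(A\times\chi)$. Apply this to
$P(-D^2)F$ and to $E$, using $dE^{(1)}=\ell f$. For arbitrary functions $A$
and $\chi$ one gets
\begin{equation}
2\beta(A,\partial\chi)=\big(P(\ell)f\big)\times\chi-R(\ell)\,d(A\times\chi)
-Q(\ell)\,d\big(E^{(1)}\times\chi\big). \label{ward}
\end{equation}

Three remarks will be used here and in Sect.~5. First, the Feynman rules are
invariant under $(g,A)\to(-g,-A)$. Secondly, a cubic colour singlet has no
self-contractions, since these would leave a linear singlet. Thirdly,
counterterms do not contribute to the orders computed, even though they need
not be gauge invariant. Indeed, those of the action and of $Y$ are constants
or local terms of order $g^2$, and are absorbed in the remainder of
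(\ref{Y}). An operator $X$ which starts with three fields may need a bilinear
counterterm of order $g$. Its free correlation with $X$ vanishes because the
number of fields is odd, and that with $Y$ vanishes by (\ref{Y}).

\medskip\noindent\emph{All masses nonzero.}
The gluon propagator is that of $A=\sum_iU_i+\partial\chi$, with independent
fields
\begin{equation}
\langle U_{i\mu}U_{i\nu}\rangle=
Z_i\frac{\delta_{\mu\nu}+p_\mu p_\nu/m_i^2}{p^2+m_i^2},\qquad
\langle\chi\chi\rangle=\frac{\cL(p^2)-\cD(0)}{p^2}. \label{Uchi}
\end{equation}
This extends the decomposition of \cite{Oj}. A term $1/p^4$ in
$\langle\chi\chi\rangle$ gives a logarithm, whose additive constant is
irrelevant since $A$ contains only $\partial\chi$. In contractions between
distinct points, $(\ell+m_i^2)U_i=0$ and $\partial\cdot U_i=0$, so that
$E^{(1)}=-\sum_im_i^2U_i$. Define the polynomial $u$ by
$tu(t)=1-P(t)/P(0)$. The covariant field $\cU=u(-D^2)E$ then reduces to
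$\sum_iU_i$ at order $g^0$.

Let $\hat\beta$ be $\beta$ with all derivatives made covariant, in any order.
We take the observable
\begin{equation}
O=Y-g\,F\cdot\hat\beta(\cU,\cU)
+g\,F_{\mu\nu}\cdot Q(-D^2)(D_\mu j_\nu-D_\nu j_\mu).
\end{equation}
The added terms remove the $UU$ part and the quark part of (\ref{Y}). Set
$\{\phi,\phi'\}_{\mu\nu}=\partial_\mu\phi\times\partial_\nu\phi'
-\partial_\nu\phi\times\partial_\mu\phi'$, so that
$d(\partial\phi\times\phi')=-\{\phi,\phi'\}$. By (\ref{ward}),
$O\simeq g\,f\cdot B+O(g^2)$ with
\begin{equation}
B=\tfrac12R(\ell)\{\chi,\chi\}
-\sum_i(R-m_i^2Q)(\ell)\,d(U_i\times\chi)+Q(\ell)\{\bar c,c\}.
\end{equation}
Hence $\langle OO\rangle$ starts at order $g^2$, where it is the free
correlator of $f\cdot B$.

By (\ref{short}), at short distance $\chi$ has the propagator
$-\cD(0)\Delta$, and $U_i$ may be replaced by $\partial\pi_i$, with $\pi_i$ a
scalar of propagator $Z_i\Delta/m_i^2$. The contractions in which each
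factor $f$ is joined to a $U_i$ in the other $B$ are smaller by a factor
$r^2$, because $\langle fU_i\rangle=O(r^{-3})$ while $\langle ff\rangle$ and
$\langle U_iU_i\rangle$ are of order $r^{-4}$. For the leading singularity we
may thus contract $f$ with $f$ and use
\begin{equation}
B\;\to\;\ell^{\,n-1}\Big(\frac a2\{\chi,\chi\}
+\sum_i(a-m_i^2)\{\pi_i,\chi\}+\{\bar c,c\}\Big).
\end{equation}
For fields of propagator $\Delta$, the two-point functions of
$\frac12\{\chi,\chi\}$, $\{\pi,\chi\}$ and $\{\bar c,c\}$ are
$N\delta^{ab}K$ times $1$, $2$ and $-2$, respectively. We obtain
(\ref{main}) with $k=2$ and
\begin{equation}
W(r)\sim w\,N(N^2-1)\,H\cdot\ell^{\,2n-2}K,\qquad
w=a^2\cD(0)^2-2\cD(0)\sum_i\frac{Z_i(a-m_i^2)^2}{m_i^2}-2,
\end{equation}
provided $w<0$, since the tensor factor is positive by (\ref{HK}). By
(\ref{sums}) the last sum equals $a^2\cD(0)-a$. Therefore
\begin{equation}
w=-1-\big(a\cD(0)-1\big)^2<0 ,
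\end{equation}
whatever the masses and residues. For a constant mass $w=1-2$, the familiar
mismatch between one scalar mode and the ghost pair \cite{vDV}.

\medskip\noindent\emph{A massless pole.}
Now $P(0)=0$ and $n\geq2$. Let $m=m_n$, so that $a<m^2$. The idea goes back to
Weinberg's argument that a massless vector must couple to a conserved current
\cite{We}. Define
\begin{equation}
J=\frac{P(t)}{t}\bigg|_{t=-D^2}E,\qquad
V=\frac{P(t)}{t+m^2}\bigg|_{t=-D^2}E,\qquad
X=F_{\mu\nu}\cdot(J_\mu\times V_\nu).
\end{equation}
At order $g^0$, up to polynomials in $p$,
\begin{equation}
\langle J_\mu A_\rho\rangle=-Q(0)\frac{p_\mu p_\rho}{p^2},\qquad
\langle V_\nu A_\sigma\rangle=-Q(-m^2)\,
\frac{m^2\delta_{\nu\sigma}+p_\nu p_\sigma}{p^2+m^2}, \label{JV}
\end{equation}
and $Q(0)\,Q(-m^2)\neq0$. The first contraction is a gradient, so $J$ has no
contraction with $f$, $J$ or $V$. Hence $\langle XX\rangle$ vanishes at order
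$g^0$. Being even in $g$, it is $O(g^2)$, as is $\langle YY\rangle$.

It remains to evaluate $\langle Y(x)X(0)\rangle$ at order $g$ from (\ref{Y}).
The field $J_\mu$ must be contracted with one argument of $\beta$. It turns
this argument into $\partial\chi$ with $\chi\propto\partial_\mu\Delta$, so
(\ref{ward}) applies, and its first term vanishes.

If the other argument is contracted with $V_\nu$, it becomes a Proca solution
$U$ of mass $m$, with $U_\sigma\propto\partial_\nu\partial_\sigma\Delta$ at
short distance. Then (\ref{ward}) gives $-(R-m^2Q)(\ell)\,d(U\times\chi)$,
whose leading term is a nonzero multiple of $(a-m^2)\ell^{\,n-1}K$. The two
remaining fields $f$ give $H$, and the colour factor is
$f^{abc}f^{abc}\neq0$. By (\ref{HK}), the result is a nonzero multiple of
$r^{-10-2n}$.

If instead the other argument is contracted with $f$, there are three factors
of order $r^{-3}$ and at most $2n-1$ further derivatives. This gives only
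$O(r^{-8-2n})$. Thus $O=Y\pm X$, for which
$\langle OO\rangle=\pm2\langle YX\rangle+O(g^2)$, satisfies (\ref{main}) with
$k=1$ for one choice of sign.

\section{The case of a momentum dependent quark mass}

The last case of (B) is $\cM^2\equiv0$ with $\Sigma$ not constant, as in
(\ref{quark}). Write $\cS=Q_F/P_F$ in lowest terms. Then
$\deg Q_F=\deg P_F-1\geq1$. Let $-\kappa$ be a root of $P_F$, real or not,
and set
\begin{equation}
h(z)=\frac{P_F(z)}{z+\kappa},\qquad
R_F(z)=z^\epsilon\big(P_F(z)-(z+\kappa)Q_F(z)\big).
\end{equation}
We have $R_F\neq0$, since otherwise $Q_F$ would divide $P_F$. Choose
$\epsilon\in\{0,1\}$ so that $R_F$ has odd degree $2j+1$, and consider the
observables
\begin{equation}
Y=\bar\psi\,\Dsl^{\,\epsilon}P_F(\Dsl)\psi,\qquad
X=E_\mu^a\;\big(\bar\psi\,h(-\overleftarrow{\Dsl})\big)\gamma_\mu T^a\psi .
\end{equation}
Subtracting from $Y$ the local term
$\bar\psi\,\dsl^{\,\epsilon}Q_F(\dsl)\,\delta S/\delta\bar\psi$ gives
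$Y\simeq g\,\bar\psi\beta_F(A,\psi)+O(g^2)$, with $\beta_F$ bilinear. Hence
$\langle Y^\dagger Y\rangle=O(g^2)$. The same holds for
$\langle XX^\dagger\rangle$, which is even in $g$, because
$\langle E^{(1)}E^{(1)}\rangle=p^2P^T$ is a polynomial.

For $A=\partial\chi$ and $\chi=\chi^aT^a$, one has
$\Dsl=\dsl+g[\dsl,\chi]$. Therefore
\begin{equation}
\beta_F(\partial\chi,\psi)=[\dsl^{\,\epsilon}P_F(\dsl),\chi]\psi
-\dsl^{\,\epsilon}Q_F(\dsl)[\dsl,\chi]\psi ,
\end{equation}
which equals $R_F(\dsl)(\chi\psi)$ when $(\dsl+\kappa)\psi=0$. The
contractions with $X$ produce exactly such fields. That of $E_\mu$ with $A$
is a gradient, with $\chi\propto\partial_\mu\Delta$. That of $\psi$ with
$\bar\psi h$ is $Q_F(-\kappa)S_\kappa$, where
$S_\kappa=(\kappa-\dsl)\Delta_\kappa$ and $Q_F(-\kappa)\neq0$. It follows
that
\begin{equation}
\langle Y(x)X(0)\rangle=g\,C'\tr\Big\{
R_F(\dsl)\big(\partial_\mu\Delta\,S_\kappa\gamma_\mu\big)(x)\;
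\tilde\cS(-x)\Big\}+O(g^2),\qquad C'\neq0 .
\end{equation}
At short distance $\partial_\mu\Delta\,S_\kappa\gamma_\mu$ behaves as
$-(\dsl\Delta)^2\propto r^{-6}$. Next, $\dsl^{\,2j+1}r^{-6}$ is a nonzero
multiple of $\slashed x\,r^{-8-2j}$, while $\tilde\cS(-x)$ behaves as a
nonzero multiple of $\slashed x\,r^{-4}$. The leading term of the trace is
thus a nonzero multiple of $r^{-10-2j}$.

For $O=Y+\zeta X^\dagger$, reflection invariance of the action gives
\begin{equation}
\langle O^\dagger O\rangle=
2\operatorname{Re}\big(\bar\zeta\langle XY\rangle\big)+O(g^2).
\end{equation}
A suitable phase $\zeta$ yields (\ref{main}) with $k=1$. This completes the
proof of (B).

\section{Conclusion}

For doublets coupled linearly to gluons and quarks in the Landau gauge, we
have obtained a complete alternative. Either the Feynman rules are those of
$QCD$ with a constant quark mass, or the gauge invariant operators violate
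reflection positivity by order $g^2$. The violation is visible at arbitrarily
short distance, where the breaking is small, because suitable combinations of
observables cancel the dominant positive terms. For the RGZ action with
complex poles, no operator with a nontrivial free limit generates a positive
sector. A K\"all\'en--Lehmann representation for its two-point function is
therefore not enough to identify a physical operator.

These results have definite limits. They hold for all values of the soft
parameters admitted in Sect.~2, but in an expansion at fixed tree level
propagators. They do not exclude that a gap equation, which relates different
orders, restores positivity nonperturbatively. Statement (C) says nothing
about operators whose correlations begin at higher order in $g$, and (B) does
not cover a breaking which modifies only the ghost or longitudinal
propagators. The renormalizability of these models and their use as
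parametrizations of the propagators are not affected.

\end{document}
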